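\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{oss}[teor]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pA}{\partial A}
\DeclareMathOperator{\sbv}{SBV}
\DeclareMathOperator{\dist}{dist}

\title{Smoothness of optimal insulating layers under strong convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A heated body $\Omega\subset\R^n$ is to be insulated by a bulk layer that loses heat by convection, with Robin coefficient $\beta$. Below the critical dimension of the one-phase Bernoulli problem, and so in particular in $\R^3$, we prove that the boundary of an optimal layer has neither singular points nor cracks outside a neighbourhood of the body of width $O(\beta^{-1}\log\beta)$. The estimates are uniform in $\beta$, and they imply that entire minimizers of subexponential growth are one-dimensional. In every dimension $n\ge3$, if the insulator is cheap enough and $\beta$ is large, the unrelaxed problem over Lipschitz sets has a solution with smooth boundary.

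\textsc{MSC 2020:} 35R35, 35B65, 35B53, 49Q10.

\textsc{Keywords:} Robin, thermal insulation, free boundary, regularity, Liouville theorem
\end{abstract}

\section{Introduction}

Fix a bounded open set $\Omega\subset\R^n$ of class $C^{1,1}$, a positive function $f\in L^p(\Omega)$ with $p>n$, and two constants $\beta,C_0>0$. We are concerned with the energy
\[
\F(A,v)=\int_A|\nabla v|^2+\beta\int_{\partial A}v^2\,d\Hn-2\int_\Omega fv+C_0|A\setminus\Omega|
\]
and with the problem
\begin{equation}\label{classical}
\inf\bigl\{\F(A,v)\ \big|\ A\supseteq\Omega\text{ open, bounded and Lipschitz},\ v\in H^1(A),\ v\ge0\bigr\}.
\end{equation}
Here $f$ is a heat source, $A\setminus\Omega$ is filled with an insulator of unit cost $C_0$, and the optimal $v$ is the temperature. It satisfies a Robin condition with coefficient $\beta$ on $\partial A$.

Acampora, Cristoforoni, Nitsch and Trombetti \cite{ACNT} extend $v$ by zero and study the relaxed problem
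\begin{equation}\label{relaxed}
\inf\Bigl\{\int_{\R^n}|\nabla v|^2+\beta\int_{J_v}(\overline v^2+\underline v^2)\,d\Hn-2\int_\Omega fv+C_0|\{v>0\}\setminus\Omega|\Bigr\},
\end{equation}
where $v\ge0$, $v^2\in\sbv(\R^n)$ and $v\in H^1(\Omega)$. The infimum in \eqref{relaxed} is at most the one in \eqref{classical}. They prove, under an extra condition if $n=2$, that a minimizer $u$ exists, that it is bounded and bounded away from zero on $\{u>0\}$, and that its jump set $J_u$ is essentially closed. For a prescribed temperature in $\Omega$, the corresponding results are in \cite{BL,CK}; see also \cite{BG}. In both models, $u$ is a local minimizer (Definition \ref{def:min}) in $\R^n\setminus\overline\Omega$ of
\begin{equation}\label{local}
E_{\beta,C_0}(v;U)=\int_U|\nabla v|^2+\beta\int_{J_v\cap U}(\overline v^2+\underline v^2)\,d\Hn+C_0|\{v>0\}\cap U|.
\end{equation}

To return from \eqref{relaxed} to \eqref{classical}, one has to show that the free boundary $K=\overline{J_u}$ is regular everywhere. We call $x\in K$ \emph{regular} if, near $x$, the set $K$ is a $C^\infty$ hypersurface with $u>0$ on one side and $u=0$ on the other. We then denote by $\nu(x)$ the unit normal pointing into $\{u>0\}$. Two things may go wrong: $K$ may have singular points, and it may contain cracks, with the insulator on both sides.

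Kriventsov \cite{Kr} proved that $K$ is a union of two $C^{1,\alpha}$ graphs wherever it is flat at a scale much smaller than $1/\beta$. Criteria for flatness are given in \cite{CK}, and Labourie and Milakis \cite{LM} showed that the non-flat points form a set of dimension less than $n-1$. At small scales the problem is of Mumford--Shah type. The planar Mumford--Shah conjecture has recently been settled \cite{De}, but blow-ups are not classified for $n\ge3$. To our knowledge, no earlier result excludes singularities or cracks for general bodies in $\R^3$.

We approach the question from the large scales, where \eqref{local} is close to the one-phase functional of Alt and Caffarelli \cite{AC}. Let $n^*$ be the least dimension in which that functional has a singular minimizer. One has $5\le n^*\le7$ by \cite{CJK,JS,DJ}, and $n^*=7$ according to the preprint \cite{OAI}. Our results are the following three theorems.

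\begin{teor}\label{main1}
For every $n\ge2$ there are constants $C,c,\alpha>0$, depending only on $n$, with the following property. Let $u\le M$ be a local minimizer of $E_{\beta,C_0}$ in $B_r(x_0)$, with $x_0\in K$ and
\begin{equation}\label{scale}
\beta r\ge C\log\Bigl(2+\frac{\beta M}{\sqrt{C_0}}\Bigr).
\end{equation}
If $n<n^*$, then all points of $K\cap B_{cr}(x_0)$ are regular, this set is a graph, and for $x,y$ in it
\begin{equation}\label{estimates}
|\nu(x)-\nu(y)|\le C\Bigl(\frac{|x-y|}{r}\Bigr)^{\alpha},\qquad
\Bigl|\frac{\beta\,\overline u(x)}{\sqrt{C_0}}-1\Bigr|\le \frac{C}{(\beta r)^{\alpha}}.
\end{equation}
The same holds in any dimension if, for some unit vector $e$,
\[
\bigl|u(x)-\sqrt{C_0}\,((x-x_0)\cdot e)_+\bigr|\le c\sqrt{C_0}\,r\qquad\text{in }B_r(x_0).
\]
\end{teor}

The second estimate in \eqref{estimates} says that the surface of an optimal layer is almost isothermal, at temperature $\sqrt{C_0}/\beta$.

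\begin{teor}\label{main2}
Let $2\le n<n^*$, and let $u\not\equiv0$ be a local minimizer of $E_{\beta,C_0}$ in $\R^n$ with $\log(2+\sup_{B_r}u)=o(r)$ as $r\to\infty$. Then, up to a rigid motion,
\begin{equation}\label{planar}
u(x)=\sqrt{C_0}\,\bigl(\beta^{-1}+x_n\bigr)\chi_{\{x_n>0\}}.
\end{equation}
\end{teor}

\begin{teor}\label{main3}
Let $n\ge3$, and let $u$ be any minimizer of \eqref{relaxed}.
\begin{enumerate}
\item[(i)] If $n<n^*$, there is $L=L(\Omega,f,C_0)$ such that, for all $\beta\ge2$, every $x\in K$ with $\dist(x,\Omega)>L\beta^{-1}\log\beta$ is regular.
\item[(ii)] There is $C_*=C_*(\Omega,f)>0$ such that, if $C_0<C_*$ and $\beta\ge\beta_0(\Omega,f,C_0)$, then $A=\{u>0\}\setminus K$ is a bounded open set of class $C^\infty$ containing $\overline\Omega$. In particular, $(A,u)$ solves problem \eqref{classical}.
\end{enumerate}
If $n<n^*$ or $\Omega$ is convex, one can take $C_*=\min_{\partial\Omega}|\nabla u_0|^2$, where $u_0\in H^1_0(\Omega)$ solves $-\Delta u_0=f$.
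\end{teor}

Theorems \ref{main1} and \ref{main2} are the analogue, for \eqref{local}, of Savin's theorem on phase transitions \cite{Sa}. Large-scale results for other approximations of the one-phase problem are in \cite{AS,Fe}. The usual comparison arguments are not available here, because taking the maximum of two competitors creates new cracks and $E_{\beta,C_0}$ is not submodular. We use instead a decay of excess in the spirit of Allard \cite{Al}, as Wang \cite{Wa} did for the Allen--Cahn equation. The main new ingredient is the Caccioppoli inequality of Lemma \ref{cacc}. The Euler--Lagrange equations alone give an identity whose terms have no sign where $u<\sqrt{C_0}/\beta$. The sign is restored by an inequality expressing that it does not pay to remove insulator.

Section \ref{tools} collects the tools, and Section \ref{uniform} contains estimates independent of $\beta$. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{regularity}, and Theorem \ref{main3} in Section \ref{existence}.

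Our results give no information inside the layer excluded in Theorem \ref{main3}(i). Some restriction is to be expected, since a heuristic argument in \cite{CK} indicates that cracks do form around very small components of the body. Whether non-flat points can occur in this layer when $n=3$ remains open.

\section{Notation and tools}\label{tools}

We follow \cite{AFP} for functions of bounded variation. Thus $\nabla u$ is the absolutely continuous part of $Du$, the traces on $J_u$ are $\underline u<\overline u$, and $\nu_u$ points to the side of $\overline u$. Integrals over $n$-dimensional sets are taken with respect to the Lebesgue measure $|\cdot|$. We write $x=(x',x_n)$, and $V_s$ is the open $s$-neighbourhood of a set $V$. Until the end of Section \ref{regularity}, constants depend only on $n$ unless otherwise stated.

\begin{defi}[Local minimizer]\label{def:min}
A function $u\in\sbv_{\rm loc}(U)$ is a \emph{local minimizer} of $E_{\beta,C_0}$ in the open set $U$ if, for every open $V\Subset U$, it takes values in $\{0\}\cup[\lambda,1/\lambda]$ on $V$ for some $\lambda>0$, and $E_{\beta,C_0}(u;V)$ is finite and at most $E_{\beta,C_0}(v;V)$ for all non-negative $v\in\sbv_{\rm loc}(U)$ with $\{v\neq u\}\Subset V$.
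\end{defi}

By truncation, it is enough to test with bounded $v$. Hence, by \cite[Theorems 1.1 and 1.2]{ACNT}, minimizers of \eqref{relaxed} are local minimizers in $\R^n\setminus\overline\Omega$. The number $\lambda$ in the definition plays only a qualitative role. We set
\[
K=\overline{J_u}\cap U,\qquad A=\{u>0\}\setminus K,\qquad d=\dist(\cdot,K).
\]
For the next result see \cite[Theorem 5.1]{CK}, \cite[Section 2.3]{Kr} and \cite[Proposition 2.2]{LM}.

\begin{teor}[Density estimate]\label{density}
Let $u$ be a local minimizer of $E_{1,C_0}$ in $B_1$, with values in $\{0\}\cup[\lambda,1]$, $C_0\le1/\lambda$ and $0\in K$. Then $\Hn(J_u\cap B_r)\ge c(n,\lambda)r^{n-1}$ for $r\le1$.
\end{teor}

Consequently $\Hn(K\setminus J_u)=0$. On each component of $U\setminus K$, a local minimizer is either zero, or positive and harmonic.

\begin{teor}[{\cite[Theorem 1.1]{Kr}}]\label{kriv}
Let $Q_r=\{|x'|<r,\ |x_n|<r\}$, and let $u$ be a local minimizer of $E_{1,C_0}$ near $\overline{Q_r}$, with values in $\{0\}\cup[\lambda,1]$ and $0\in K$. There are $\eps,\alpha_0>0$, depending on $n,\lambda,C_0$, such that the following holds. If $r<\eps$, $K\cap Q_r\subset\{|x_n|\le\eps r\}$ and $u(0,-r/2)=0$, then $K\cap Q_{r/2}$ is the graph of a $C^\infty$ function of $x'$ with $C^{1,\alpha_0}$ norm at most $1$.
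\end{teor}

A \emph{one-phase minimizer} is a non-negative local minimizer in $H^1$ of $\int|\nabla v|^2+|\{v>0\}|$. It is locally Lipschitz. A point $y\in\partial\{v>0\}$ is \emph{regular} if $\partial\{v>0\}$ is smooth near $y$. In that case $\nabla v(x)$ tends to a unit vector as $x\to y$ in $\{v>0\}$.

\begin{teor}[\cite{AC,Ca,We}]\label{onephase}
The non-regular free boundary points of a one-phase minimizer form a closed set, which is empty if $n<n^*$ and has Hausdorff dimension at most $n-n^*$ otherwise. In any dimension, a point near which the free boundary is a Lipschitz graph is regular.
\end{teor}

\begin{oss}[Scaling]\label{scaling}
The function $u$ is a local minimizer of $E_{\beta,C_0}$ if and only if $\beta C_0^{-1/2}u(x/\beta)$ is a local minimizer of $E:=E_{1,1}$. From now until the end of Section \ref{regularity} we therefore assume that $\beta=C_0=1$. We write $E(V)$ for $E(u;V)$.
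\end{oss}

Integrals over $\pA$ count the two sides of a crack separately, each with its own trace and inner normal:
\[
\int_{\pA\cap V}\Phi(u,\nu):=\int_{J_u\cap V}\bigl[\Phi(\overline u,\nu_u)+\Phi(\underline u,-\nu_u)\chi_{\{\underline u>0\}}\bigr]\,d\Hn .
\]
A \emph{test function} is a function $\zeta$ equal to $\Psi(x,u(x))$ in $A$ and to zero elsewhere, where $\Psi$ is locally Lipschitz in $U\times(0,\infty)$ and vanishes for $x$ outside a compact subset of $U$.

\begin{lemma}
Let $u$ be a local minimizer in $U$, $\zeta$ a test function, $\xi\in C^1_c(U)$ and $B_{2r}\subset U$. Then
\begin{gather}
\int_A\nabla\zeta+\int_{\pA}\zeta\nu=0,\label{null}\\
\int_A\nabla u\cdot\nabla\zeta+\int_{\pA}u\zeta=0,\label{outer}\\
\int_A\bigl[(|\nabla u|^2+1)\partial_n\xi-2\partial_nu\,\nabla u\cdot\nabla\xi\bigr]+\int_{\pA}u^2\bigl[|\nu'|^2\partial_n\xi-\nu_n\nu'\cdot\nabla'\xi\bigr]=0,\label{inner}\\
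\int_A\zeta(|\nabla u|^2+1)+\int_{\pA}\zeta u^2\le\int_Au^2|\nabla\zeta|\qquad\text{if }\zeta\ge0,\label{cut}\\
E(B_r)\le Cr^{-2}\int_{B_{2r}}u^2.\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
By the chain rule $\zeta\in\sbv$, and \eqref{null} says that $D\zeta(U)=0$. For small $|t|$, the function $u+t\zeta$ has the same positivity set as $u$ and jumps only on $J_u$. Its energy is thus bounded by a quadratic polynomial in $t$, with equality at $t=0$, and \eqref{outer} follows. Formula \eqref{inner} is the first variation along the maps $x\mapsto x+t\xi(x)e_n$.

For almost every $s>0$, comparison with $u\chi_{\{\zeta\le s\}}$ gives
\[
\int_{\{\zeta>s\}}(|\nabla u|^2+1)+\int_{\pA}u^2\chi_{\{\zeta>s\}}\le\int_{A\cap\partial^*\{\zeta>s\}}u^2\,d\Hn .
\]
Integrating in $s$ and using the coarea formula in $A$, we get \eqref{cut}.

Finally, \eqref{outer} with $\zeta=\varphi^2u$, for a cut-off function $\varphi$, bounds $\int_{B_{3r/2}}|\nabla u|^2$ by the right-hand side of \eqref{energy}. Now compare $u$ with $\psi u$, where $0\le\psi\le1$, $\psi=0$ in $B_r$ and $\psi=1$ outside $B_{3r/2}$. The jump and volume terms do not increase outside $B_r$, so $E(B_r)\le\int_{B_{3r/2}}|\nabla(\psi u)|^2$. This gives \eqref{energy}.
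\end{proof}

\section{Uniform estimates for minimizers}\label{uniform}

The aim of this section is to show that, at large scales, local minimizers behave like one-phase minimizers. Proposition \ref{compact} is a compactness result, and Proposition \ref{lipschitz} is a Lipschitz estimate.

We begin at the unit scale. The idea of removing a band of temperatures is taken from \cite{BNNT}, and goes back to the lower bounds of \cite{BL,CK}.

\begin{lemma}\label{bands}
There are $\eps_0,\delta>0$ such that the following holds for every local minimizer $u$ in $B_2$ and every $t>0$. If $t\le\delta$, or if $|\{t/2<u<4t\}\cap B_2|\le\eps_0$, then $|\{t<u<2t\}\cap B_1|=0$. In particular,
\begin{equation}\label{bounds}
\delta\le u\le C\|u\|_{L^2(B_2)}\qquad\text{in }A\cap B_1 .
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge0$ let
\[
S_k=\bigl\{t(1-2^{-k-1})<u<2t(1+2^{-k})\bigr\}\cap B_{1+2^{-k}}.
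\]
Take a test function $0\le\zeta\le1$, equal to $1$ on $S_{k+1}$ and to $0$ outside $S_k$, with $|\nabla\zeta|\le C2^k(1+|\nabla u|/t)$. By \eqref{cut} for $\zeta^2$ and Young's inequality,
\[
\int_A\zeta^2(|\nabla u|^2+1)+t^2\int_{\pA}\zeta^2\le C4^kt^2|S_k| .
\]
Hence $|S_1|\le Ct^2$. Moreover $|D(\zeta^2)|(\R^n)\le C4^k|S_k|$, so the Sobolev inequality gives $|S_{k+1}|\le(C4^k|S_k|)^{n/(n-1)}$. Thus $|S_k|\to0$ if $|S_1|$ is small, which is the case under either assumption. The upper bound in \eqref{bounds} follows by Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{supenergy}
If $u$ is a local minimizer in $B_2$ and $0\in K$, then $\delta^2\le\sup_{B_1}u^2\le CE(B_2)$.
\end{lemma}

\begin{proof}
Let $m=\sup_{B_1}u$, which is at least $\delta$ by \eqref{bounds}. Suppose that $E(B_2)\le\eta^2m^2$ with $\eta<1$. The function $z=\min\{(8u/m-1)_+,1\}$ jumps only where $\overline u>m/8$, so $|Dz|(B_2)\le C\eta$. By Lemma \ref{bands} with $t=3m/4$, we have $|\{z=1\}\cap B_2|>\eps_0$. The Poincar\'e inequality then gives $|\{u\le m/8\}\cap B_2|\le C\eta$.

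If $\eta$ is small, Lemma \ref{bands} applies to all $t\le m/32$. So $u/m$ takes values in $\{0\}\cup[1/16,1]$ in $B_1$. It is a local minimizer of $E_{1,m^{-2}}$, and Theorem \ref{density} yields $E(B_1)\ge cm^2$. Hence $\eta$ is bounded from below.
\end{proof}

This allows us to remove the jumps at a cost comparable to the energy.

\begin{lemma}\label{sobolev}
Let $u$ be a local minimizer in $V_3$, with $V$ open. Then $\tilde u:=u\min\{1,2d\}$ is locally Lipschitz in $V$, and
\[
\int_V|\nabla\tilde u|^2+|u-\tilde u|^2\le CE(V_3).
\]
\end{lemma}

\begin{proof}
Let $x\in V$ with $0<d(x)<1/2$. Since $u$ is non-negative and harmonic in $B_{d(x)}(x)$, we have $|\nabla u(x)|\le nu(x)/d(x)$, and so $|\nabla\tilde u(x)|\le Cu(x)$. Lemma \ref{supenergy}, applied at a nearest point of $K$, gives $u(x)^2\le CE(B_3(x))$. Now integrate in $x$.
\end{proof}

\begin{lemma}[Non-degeneracy]\label{nondeg}
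If $u$ is a local minimizer in $B_r$, $r\ge4$ and $0\in K$, then $\int_{B_r}u^2\ge cr^{n+2}$.
\end{lemma}

\begin{proof}
Let $q(s)=s^{-n-2}\int_{B_s}u^2$. By \eqref{energy}, $|A\cap B_{s/2}|\le E(B_{s/2})\le Cq(s)s^n$. If $q(s)$ is small, $\tilde u$ vanishes on half of $B_{s/4}$, so that
\[
\int_{B_{s/4}}\tilde u^2\le C|A\cap B_{s/4}|^{2/n}\int_{B_{s/4}}|\nabla\tilde u|^2 .
\]
For $s\ge16$, Lemma \ref{sobolev} then gives $q(s/4)\le C\bigl(q(s)^{2/n}+s^{-2}\bigr)q(s)$. Thus there are $q_0>0$ and $s_0\ge16$ such that $q(s/4)\le q(s)$ whenever $s\ge s_0$ and $q(s)\le q_0$. On the other hand, $q(s)\ge c$ for $4\le s\le s_0$, by \eqref{energy} and Lemma \ref{supenergy}. Hence $q(r)\ge\min\{q_0,c\}$.
\end{proof}

The next proof follows the scheme of De Giorgi, Carriero and Leaci \cite{DCL}.

\begin{prop}[Compactness]\label{compact}
Let $u_j$ be local minimizers in $B_{r_j}$, with $r_j\to\infty$ and $E(u_j;B_{r_j})\le Ca_j^2r_j^n$. Let $c_j$ be constants such that the functions
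\[
v_j(x)=\frac{u_j(r_jx)-c_j}{a_jr_j}
\]
have bounded means on $B_{1/8}$. Assume that either \textup{(a)} $a_j\to\infty$, or \textup{(b)} $a_j=1$ and $c_j=0$. Set $I(w;V)=\int_V|\nabla w|^2$ in case \textup{(a)}, and $I(w;V)=\int_V|\nabla w|^2+|\{w>0\}\cap V|$ in case \textup{(b)}.

Then a subsequence of $v_j$ converges in $L^2_{\rm loc}(B_1)$ to a local minimizer $v\in H^1_{\rm loc}(B_1)$ of $I$, and the measures $\mu_j(V)=a_j^{-2}r_j^{-n}E(u_j;r_jV)$ converge weakly to $I(v;\cdot)$. In case \textup{(b)}, moreover, $\nabla v_j\to\nabla v$ and $\chi_{\{v_j>0\}}\to\chi_{\{v>0\}}$ in $L^2_{\rm loc}$, and the jump part of $\mu_j$ tends to zero locally.
\end{prop}

\begin{proof}
Define $\tilde v_j$ from $\tilde u_j$ in the same way as $v_j$ from $u_j$. By Lemma \ref{sobolev}, $v_j-\tilde v_j\to0$ in $L^2_{\rm loc}$ and $\tilde v_j$ is bounded in $H^1_{\rm loc}$. So we may assume that $v_j\to v\in H^1_{\rm loc}$ in $L^2_{\rm loc}$ and almost everywhere, and that $\mu_j\rightharpoonup\mu$.

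Let $T_j=a_j\sqrt{r_j}$, and define $\hat v_j$ from $\max\{u_j,T_j\}$. The jumps of $\max\{u_j,T_j\}$ are at most $\overline u_j^2/T_j$. Hence both $\|\hat v_j-v_j\|_\infty$ and the mass of the jump part of $D\hat v_j$ are $O(r_j^{-1/2})$, and so $\nabla\hat v_j\rightharpoonup\nabla v$ in $L^2_{\rm loc}$. By lower semicontinuity and Fatou's lemma, $\mu\ge I(v;\cdot)$.

Let $w\in H^1_{\rm loc}$ be equal to $v$ outside $B_s$, where $s<1$ and $\mu(\partial B_s)=0$. For small $\tau>0$, let $S=\{s\le|x|\le s+3\tau\}$. Take cut-off functions $\varphi_1,\varphi_2$ that pass from $1$ to $0$ as $|x|/r_j$ runs through $[s,s+\tau]$ and $[s+\tau,s+2\tau]$, respectively. We compare $u_j$ with
\[
\varphi_1\bigl(c_j+a_jr_jw(\cdot/r_j)\bigr)_++(\varphi_2-\varphi_1)\tilde u_j+(1-\varphi_2)u_j .
\]
This function has no jumps where $\varphi_2=1$. Elsewhere it jumps only on $J_{u_j}$, with traces at most those of $u_j$. After normalization, the terms containing $\nabla\varphi_1$ and $\nabla\varphi_2$ are bounded by $C\tau^{-2}\int_S|v-\tilde v_j|^2+|v_j-\tilde v_j|^2$, which tends to zero. Using Lemma \ref{sobolev} for $\nabla\tilde u_j$, we obtain
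\[
\mu(B_s)\le I(w;B_s)+C\mu(S)+C\int_S(|\nabla v|^2+1).
\]
Letting $\tau\to0$ gives $I(v;B_s)\le\mu(B_s)\le I(w;B_s)$. So $v$ is a local minimizer, and the choice $w=v$ shows that $\mu=I(v;\cdot)$.

In case (b), the three terms of the energy are separately lower semicontinuous and their sum converges, so each of them converges. Since $\nabla\hat v_j$ is the restriction of $\nabla v_j$ to a subset, the last assertions follow.
\end{proof}

\begin{defi}\label{def:tame}
A function $u$ is \emph{tame} in $V$ if it is a local minimizer in $V_4$ and
\[
u\le\Lambda\ \text{ in }V\cap\{d\le3\},\qquad|\nabla u|\le\Lambda\ \text{ in }V\cap\{d\ge1/4\}.
\]
Here $\Lambda=\Lambda(n)$ is fixed by the next proposition.
\end{defi}

\begin{prop}[Lipschitz estimate]\label{lipschitz}
There are $\Lambda$ and $C$ such that every local minimizer $u\le M$ in $B_R$, with $0\in K$ and $R\ge C\log(2+M)$, is tame in $B_{R/4}$.
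\end{prop}

\begin{proof}
We use a dichotomy similar to the one in \cite{DS}. For $y\in K$ and $B_r(y)\Subset B_R$, set $\omega(r)=(r^{-n}E(B_r(y)))^{1/2}$, and let $m(r)$ be the mean of $u$ on $B_r(y)$.

\emph{Step 1.} If $r$ and $\omega(r)$ are large enough, then $\omega(r/2)\le\sqrt2\,\omega(r)$. Otherwise Proposition \ref{compact}(a), with $a_j=\omega(r_j)$ and $c_j=m(r_j/8)$, produces a harmonic function $v$ with $\int_{B_1}|\nabla v|^2\le1$ and $2^n\int_{B_{1/2}}|\nabla v|^2\ge2$. This is impossible because $|\nabla v|^2$ is subharmonic. By iteration,
\[
\omega(\rho)\le C(r/\rho)^{1/2}(1+\omega(r))\qquad\text{for }2\le\rho\le r .
\]
Lemma \ref{supenergy} gives $m(1)\le C\omega(2)$. Lemma \ref{sobolev} and the Poincar\'e inequality give $|m(\rho')-m(\rho)|\le C\rho\,\omega(8\rho)$ for $1\le\rho\le\rho'\le2\rho$. Summing over dyadic radii,
\begin{equation}\label{means}
m(\rho)\le C\sqrt{\rho r}\,(1+\omega(r))\qquad\text{for }1\le\rho\le r/8 .
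\end{equation}

\emph{Step 2.} If $r$ and $\omega(r)$ are large enough, then $\omega(r/2)\le\omega(r)/2$. Indeed, by \eqref{means} we can now apply Proposition \ref{compact}(a) to a contradicting sequence with $c_j=0$. The limit $v$ is harmonic and non-negative, and $v(0)=0$ by \eqref{means}. So $v\equiv0$, and $\omega(r_j/2)/\omega(r_j)\to0$.

Setting $N(y)=\omega(2)$ and iterating, we get
\begin{equation}\label{N}
N(y)\le C+C\omega(L)/L\qquad\text{whenever $L\ge2$ and $B_L(y)\Subset B_R$.}
\end{equation}

\emph{Step 3.} Let $B_{d(x)+2}(x)\subset B_R$, and let $\hat x\in K$ be a nearest point to $x$. Then
\begin{equation}\label{harnack}
u(x)\le CN(\hat x)(1+d(x)).
\end{equation}
For $d(x)<1$ this is Lemma \ref{supenergy}. Otherwise, let $z$ be the point of the segment $[x,\hat x]$ at distance $1/2$ from $\hat x$. Harnack's inequality in $B_{d(x)}(x)$ gives $u(x)\le Cd(x)u(z)$, and we use Lemma \ref{supenergy} again.

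By \eqref{energy} and \eqref{harnack}, $\omega(L)\le C\sup_{K\cap B_{5L}(y)}N$, with $C$ independent of $L$. We fix a large $L=L(n)$, so that \eqref{N} becomes
\[
N(y)\le C+\frac12\sup_{K\cap B_{5L}(y)}N\qquad\text{for }y\in K\cap B_{3R/4}.
\]
Also $N\le CM$ by \eqref{energy}. After $\lfloor R/20L\rfloor$ iterations, the assumption on $R$ gives $N\le C$ on $K\cap B_{R/2}$. Thus $u\le C(1+d)$ in $B_{R/4}$ by \eqref{harnack}, and we conclude with $|\nabla u|\le nu/d$.
\end{proof}

If $u$ is tame in a ball, then $\tilde u$ is $C$-Lipschitz and $|u-\tilde u|\le\Lambda$ there. Hence, if $y\in K$, $r\ge1$ and $u$ is tame in $B_{2r}(y)$, then \eqref{energy} and \eqref{bounds} give
\begin{equation}\label{tame}
u\le C(1+|x-y|)\ \text{ in }B_{2r}(y),\qquad E(B_r(y))\le Cr^n,\qquad\Hn(K\cap B_1(y))\le C .
\end{equation}
If $r\ge4$, Lemma \ref{nondeg} also gives $|A\cap B_r(y)|\ge cr^n$.

\begin{lemma}\label{blowdown}
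Let $u_j$ be tame in $B_{2r_j}$, with $0\in K_j$ and $r_j\to\infty$. Then a subsequence of $u_j(r_j\cdot)/r_j$ converges locally uniformly in $B_1$, and in the sense of Proposition \ref{compact}\textup{(b)}, to a one-phase minimizer $v$. In $B_1$, the limit points of $A_j/r_j$ lie in $\overline{\{v>0\}}$, and those of $(K_j\cup\{0<u_j\le1\})/r_j$ lie in $\partial\{v>0\}$.
\end{lemma}

\begin{proof}
The convergence follows from Proposition \ref{compact} and the preceding observations. If $y$ is a limit point of $K_j/r_j$, then $v(y)=0$ by \eqref{tame}, and $y\in\overline{\{v>0\}}$ by Lemma \ref{nondeg}. Hence, in a small ball around a point outside $\overline{\{v>0\}}$, the function $u_j(r_j\cdot)$ is either positive or zero for large $j$. The convergence of the positivity sets excludes the first possibility. Finally, $v$ vanishes at the limit points of $\{u_j\le1\}/r_j$.
\end{proof}

\section{Regularity of the jump set}\label{regularity}

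Here we prove Theorems \ref{main1} and \ref{main2}. We define an excess, show in Proposition \ref{decay} that it decays down to the unit scale, and deduce regularity in Proposition \ref{epsreg}.

For a unit vector $e$, the \emph{excess} of $u$ is the measure
\[
X_e(V)=\int_{A\cap V}\bigl[|\nabla u-e|^2+(1-u)_+\bigr]+\int_{\pA\cap V}\bigl[|\nu-e|^2+(u-1)^2\bigr].
\]
It vanishes for $u=(1+x\cdot e)\chi_{\{x\cdot e>0\}}$. In the setting of Lemma \ref{blowdown}, for every ball $B\Subset B_1$,
\begin{equation}\label{excessconv}
r_j^{-n}X_e(u_j;r_jB)\longrightarrow\int_{B\cap\{v>0\}}|\nabla v-e|^2 .
\end{equation}
Indeed, by \eqref{bounds} the surface term is at most $C$ times the jump energy, and $|\{0<u_j<1\}\cap r_jB|=o(r_j^n)$.

The Caccioppoli inequality will control only a weaker quantity, which ignores orientation where $u\le1$. Choosing coordinates with $e=e_n$, we write $X=X_{e_n}$ and
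\begin{align*}
Y(V)={}&\int_{A\cap V}\bigl[|\nabla'u|^2+(|\nabla u|-1)^2+(1-u)_+\bigr]+\int_{V\cap\{u>1\}}|\nabla u-e_n|^2\\
&+\int_{\pA\cap V}\bigl[|\nu'|^2+(u-1)_+^2\bigr].
\end{align*}
Clearly $Y\le CX$. The next two lemmas give a converse.

\begin{lemma}\label{unit}
There are $\eps_1,\rho_1\in(0,1)$ such that the following holds if $u$ is tame in $B_4$, $0\in K$ and $Y(B_2)\le\eps_1$. In $B_{\rho_1}$, the set $K$ is a smooth graph over $\{x_n=0\}$ with $C^{1,\alpha_0}$ norm at most $C$, and $A$ is the region above it. Moreover $|\nabla u-e_n|\le1/2$ in $A\cap B_{\rho_1}$, while $|\nu-e_n|\le1/2$ and $|\overline u-1|\le\rho_1$ on $K\cap B_{\rho_1}$.
\end{lemma}

\begin{proof}
Let $u_j$ satisfy the assumptions, with $Y(u_j;B_2)\to0$. It suffices to prove the conclusion along a subsequence. We may assume that $K_j\to K_\infty$ locally in $B_2$, in the Hausdorff sense. By Theorem \ref{density} and \eqref{tame}, the $s$-neighbourhood of $K_j$ has volume $O(s)$ locally, so $|K_\infty|=0$.

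Outside $K_\infty$, we may assume that $u_j$ converges smoothly to a harmonic function $u$. On a component where $u\not\equiv0$ we have $u\ge1$ and $|\nabla u|=1$. Hence $u>1$ there by the maximum principle, and then $\nabla u=e_n$. The jump part of $D(u_j-1)_+$ tends to zero, so $w=(u-1)_+$ satisfies $Dw=e_n\chi_{\{w>0\}}$ in $B_2$. Therefore
\[
u=(1+x_n-b)\chi_{\{x_n>b\}}\quad\text{a.e. in $B_2$, for some $b\in\R$.}
\]

We claim that $K_\infty\subset\{x_n=b\}$. In a small ball around a point $y$ outside this plane, $u$ takes values in $\{0\}\cup[1+2s,\infty)$ for some $s>0$. Let $\varphi$ be a cut-off function in that ball, equal to $1$ near $y$. By \eqref{cut},
\[
\int_{\pA_j}\varphi\,(1+s-u_j)_+u_j^2\le C_{\varphi,s}\int_{\{0<u_j<1+s\}\cap\operatorname{spt}\varphi}(1+|\nabla u_j|)\longrightarrow0 .
\]
Since $u_j\ge\delta$ in $A_j$ and $\int_{\pA_j\cap B_2}(u_j-1)_+^2\to0$, the area of $K_j$ near $y$ tends to zero. By Theorem \ref{density}, $y\notin K_\infty$, and the claim is proved.

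As $0\in K_\infty$, we have $b=0$. For large $j$, Theorem \ref{kriv} applies to $u_j/\Lambda$ in a fixed cylinder. By \eqref{outer}, $u_j$ solves a Robin problem above the resulting graph, and Schauder estimates bound it in $C^{1,\alpha_0}$ up to the graph. Thus, in a fixed ball $B_{\rho_1}$, the graphs tend to zero in $C^1$, and $u_j-1-x_n\to0$ in $C^1(\overline{A_j})$.
\end{proof}

\begin{lemma}\label{XY}
If $u$ is tame in $V_6$, then $X(V)\le CY(V_4)$.
\end{lemma}

\begin{proof}
Let $\rho=\rho_1/6$. By a covering argument, it suffices to prove that $X(B_\rho(x))\le CY(B_3(x))$ for $x\in V$.

Suppose that there is $y\in K$ with $|x-y|\le2\rho$. If $Y(B_2(y))>\eps_1$ we are done, since $X(B_1(y))\le C$ by \eqref{tame}. Otherwise Lemma \ref{unit} applies at $y$. In $B_{\rho_1}(y)$ we then have
\[
|\nu-e_n|\le C|\nu'|,\qquad|\nabla u-e_n|\le C|\nabla'u|+C\bigl||\nabla u|-1\bigr|.
\]
Moreover, if the trace at a point of $K\cap B_\rho(x)$ is $1-s<1$, then $1-u\ge s/2$ on the vertical segment of length $s/4$ above that point. Hence $\int_{\pA\cap B_\rho(x)}(1-u)_+^2\le C\int_{A\cap B_1(y)}(1-u)_+$. This proves the estimate.

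Suppose now that $d(x)>2\rho$. If $B_\rho(x)$ does not meet $\{0<u\le1\}$, then $X\le Y$ there. Otherwise, by Harnack's inequality, $u$ belongs to a compact family of harmonic functions in $B_{2\rho}(x)$, and $X(B_\rho(x))\le C$. Also $Y(B_{2\rho}(x))\ge c$: if not, a limit function would satisfy $u\ge1$ and $|\nabla u|=1$, and would attain the value $1$, against the maximum principle.
\end{proof}

From now on, $P=(\nabla u-e_n)\chi_A$. The first integrand in \eqref{inner} equals
\begin{equation}\label{expansion}
-2P\cdot\nabla\xi+|P|^2\partial_n\xi-2P_nP\cdot\nabla\xi .
\end{equation}

\begin{lemma}[Caccioppoli inequality]\label{cacc}
Let $u$ be tame in an open set $V$, and let $\varphi\in C^1_c(V)$ be non-negative, with $\partial_n\varphi=0$ on $K$. For $b\in\R$, set $z=x_n-b$ and $H=u-1-z$. Then
\[
c\int\varphi\,dY\le\Bigl|\int_AHP\cdot\nabla\varphi\Bigr|+\int_A|z||P|^2|\nabla\varphi|+\int_{\pA}|z||\nu_n||\nu'||\nabla\varphi|+\int|\nabla\varphi|\,dX .
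\]
\end{lemma}

\begin{proof}
We add three relations. First, \eqref{inner} with $\xi=\varphi z$ and \eqref{expansion} give
\begin{multline*}
\int_A\varphi\bigl(|\nabla'u|^2+1-(\partial_nu)^2\bigr)+\int_{\pA}\varphi u^2|\nu'|^2\\
=2\int_AzP\cdot\nabla\varphi-\int_Az\bigl(|P|^2\partial_n\varphi-2P_nP\cdot\nabla\varphi\bigr)+\int_{\pA}zu^2\nu_n\nu'\cdot\nabla'\varphi .
\end{multline*}
Second, take $\zeta=2\varphi(u-1)_+$, and subtract the last component of \eqref{null} from \eqref{outer}:
\[
2\int_{\{u>1\}}\varphi\bigl(|\nabla u|^2-\partial_nu\bigr)+2\int_{\pA}\varphi(u-1)_+(u-\nu_n)=-2\int_A(u-1)_+P\cdot\nabla\varphi .
\]
Third, subtracting \eqref{outer}, tested with $u\zeta$, from \eqref{cut}, we get
\[
0\le\int_A\zeta\le\int_Au^2|\nabla\zeta|+u\nabla u\cdot\nabla\zeta\qquad\text{for }\zeta\ge0 .
\]
We choose $\zeta=2\varphi(-\log u)_+$. Since $-u\log u\le1-u$, this yields
\[
2\int_{\{0<u\le1\}}\varphi\bigl(|\nabla u|^2-u|\nabla u|\bigr)\le2\int_A(1-u)_+(1+|\nabla u|)|\nabla\varphi| .
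\]

In the sum of the three left-hand sides, the coefficient of $\varphi$ is
\begin{align*}
&3|\nabla'u|^2+(\partial_nu-1)^2&&\text{in }\{u>1\},\\
&2|\nabla'u|^2+(|\nabla u|-u)^2+1-u^2&&\text{in }\{0<u\le1\},\\
&u^2|\nu'|^2+2(u-1)_+(u-\nu_n)&&\text{on }\pA .
\end{align*}
As $u\ge\delta$ in $A$, the sum is at least $c\int\varphi\,dY$. On the right-hand side we use the identity $(u-1)_+-z=H+(1-u)_+$, the bound $u\le\Lambda$ on $\pA$, and the inequality $(1-u)_+(1+|P|)\le2(1-u)_++|P|^2$.
\end{proof}

\begin{prop}[Decay of the excess]\label{decay}
There are $\theta\in(0,1/8)$ and $\eps_2,R_2,C_2>0$ such that the following holds. Let $u$ be tame in $B_{2r}$, with $r\ge R_2$, $0\in K$ and $X_e(B_r)=\eps^2r^n$, where $0\le\eps\le\eps_2$. Then there is a unit vector $\hat e$ with
\[
|\hat e-e|\le C_2\eps,\qquad X_{\hat e}(B_{\theta r})\le\theta\,\eps^2(\theta r)^n .
\]
\end{prop}

\begin{proof}
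The case $\eps=0$ is trivial. Consider a sequence of such functions with $e=e_n$, $r\to\infty$ and $0<\eps\to0$; we omit the index. It suffices to prove the conclusion along a subsequence, with $\theta$ and $C_2$ depending only on $n$.

\emph{Step 1: flatness.} By \eqref{excessconv}, the limit $v$ of Lemma \ref{blowdown} satisfies $\nabla v=e_n\chi_{\{v>0\}}$. Since $0\in\partial\{v>0\}$, we have $v=(x_n)_+$. So there are numbers $\eta\to0$, with $\eta r\ge1$, such that in $B_{r/2}$
\begin{equation}\label{flat}
|u-(x_n)_+|\le\eta r,\qquad K\cup\{0<u\le1\}\subset\{|x_n|\le\eta r\},\qquad A\subset\{x_n\ge-\eta r\}.
\end{equation}
Covering $K\cap B_{r/2}$ by unit balls and using \eqref{tame}, we get
\begin{equation}\label{area}
\Hn(K\cap B_{r/2})\le C\eta r^n .
\end{equation}

\emph{Step 2: linearization.} The fields $P(r\,\cdot)/\eps$ are bounded by $1$ in $L^2(B_{1/2})$. By \eqref{flat}, a subsequence converges weakly to $\nabla h\,\chi_{\{x_n>0\}}$, where $h$ is harmonic in the upper half of $B_{1/2}$. The convergence is locally uniform in that half-ball. By \eqref{inner}, \eqref{expansion} and \eqref{area}, for $\xi\in C^1_c(B_{r/2})$ with $|\nabla\xi|\le1$,
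\[
\Bigl|\int P\cdot\nabla\xi\Bigr|\le C\eps^2r^n+C\int_{\pA\cap B_{r/2}}|\nu'|\le C(\eps+\sqrt\eta)\,\eps r^n .
\]
Thus $h$ satisfies the Neumann condition on $\{x_n=0\}$, and its even extension is harmonic in $B_{1/2}$. In particular $|\nabla h|+|D^2h|\le C$ and $|\partial_nh|\le C|x_n|$ in $B_{1/3}$.

\emph{Step 3: height estimates.} Fix $\tau\in(0,1/10)$. The constants below do not depend on $\tau$, and $o(1)$ refers to the limit along the sequence. Let
\[
Z=\{|x'|<r/4,\ |x_n|<2\tau r\},\qquad Z^+=Z\cap\{x_n\ge\tau r\}.
\]
In the notation of Lemma \ref{cacc}, choose $b$ so that $H(0,\tau r)=0$. Then $|b|\le2\eta r$. Since $\nabla H=P$ in $A$, Steps 1 and 2 show that eventually
\begin{gather}
|P|\le C\eps,\qquad|P_n|\le C\tau\eps,\qquad|H|\le C\eps r\qquad\text{in }Z^+,\label{top}\\
|H|\le C\eta r\ \text{ and }\ |z|\le3\tau r\quad\text{in }A\cap Z,\qquad|z|\le3\eta r\quad\text{on }K\cap Z.\label{crude}
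\end{gather}
We claim that
\begin{equation}\label{height}
\int_{A\cap Z}H^2\le(C\tau+o(1))\,\eps^2r^{n+2},\qquad\int_{\pA\cap Z}z^2|\nu_n|=o(1)\,\eps^2r^{n+2}.
\end{equation}

By slicing \cite[Section 3.11]{AFP}, for almost every $x'$ the vertical section of $A\cap Z$ is a finite union of open intervals, and the limits of $u$ at their endpoints in $K$ are the traces of $u$. The uppermost interval is $(\gamma(x'),2\tau r)$, where $|\gamma|\le\eta r$. On it, by \eqref{top},
\[
H^2\le C\eps^2r^2+C\tau r\int_{\gamma(x')}^{2\tau r}P_n^2\,dx_n .
\]
So the uppermost intervals contribute at most $C\tau\eps^2r^{n+2}$ to the first integral in \eqref{height}. Since $z^2\le2H^2+2(u-1)^2$, their lower endpoints contribute at most $C\eps^2r^{n+1}$ to the second.

Let $k(x')$ be the number of the other intervals. Each of them has an upper endpoint on $\pA$ with $\nu_n<0$. By the area formula,
\[
\int k(x')\,dx'\le\int_{\pA\cap Z}(\nu_n)_-\le\eps^2r^n .
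\]
As $1\le P_n^2+2\partial_nu$ in $A$ and the traces are at most $\Lambda$, such an interval $I$ has length at most $\int_IP_n^2+2\Lambda$. Hence these intervals fill a volume of at most $C\eps^2r^n$. By \eqref{crude}, they and their endpoints contribute at most $C\eta^2\eps^2r^{n+2}$ to the two integrals. This proves \eqref{height}.

\emph{Step 4: the excess does not concentrate near $K$.} We apply Lemma \ref{cacc} with $\varphi=\varphi_1(x')\varphi_2(x_n)\in C_c^1(Z)$, where $\varphi=1$ on $\{|x'|\le r/5,\ |x_n|\le\tau r\}$. We can arrange that $|\nabla'\varphi|\le C/r$, and that $|\partial_n\varphi|\le C(\tau r)^{-1}\chi_{Z^+}$ on $A\cup K$. By \eqref{top}, \eqref{crude} and \eqref{height},
\begin{align*}
\Bigl|\int_AHP\cdot\nabla\varphi\Bigr|&\le\frac Cr\|H\|_{L^2(A\cap Z)}\|P\|_{L^2(Z)}+C\eps^2|Z^+|\le(C\sqrt\tau+o(1))\,\eps^2r^n,\\
\int_A|z||P|^2|\nabla\varphi|&\le C\tau\eps^2r^n+C\eps^2|Z^+|\le C\tau\eps^2r^n,\\
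\int_{\pA}|z||\nu_n||\nu'||\nabla\varphi|&\le\frac Cr\Bigl(\eps^2r^n\int_{\pA\cap Z}z^2|\nu_n|\Bigr)^{1/2}=o(1)\,\eps^2r^n,\\
\int|\nabla\varphi|\,dX&\le\frac C{\tau r}\,\eps^2r^n=o(1)\,\eps^2r^n .
\end{align*}
Lemma \ref{XY} now gives
\begin{equation}\label{noconc}
X\bigl(\{|x'|\le r/6,\ |x_n|\le\tau r/2\}\bigr)\le(C\sqrt\tau+o(1))\,\eps^2r^n .
\end{equation}

\emph{Step 5: conclusion.} Let $\hat e$ be the unit vector in the direction of $e_n+\eps\nabla h(0)$. Since $\partial_nh(0)=0$, we have $\hat e=e_n+\eps\nabla h(0)+O(\eps^2)$, and $|\hat e-e_n|\le C_2\eps$. By Steps 1 and 2,
\[
\frac{X_{\hat e}(B_{\theta r}\cap\{|x_n|>\tau r/2\})}{\eps^2r^n}\le\int_{B_\theta}|\nabla h-\nabla h(0)|^2+o(1)\le C\theta^{n+2}+o(1).
\]
On the remaining part $S$ of $B_{\theta r}$, \eqref{area} gives $X_{\hat e}(S)\le2X(S)+C(\tau+\eta)\eps^2r^n$. Together with \eqref{noconc}, this shows that
\[
X_{\hat e}(B_{\theta r})\le\bigl(C\theta^{n+2}+C\sqrt\tau+o(1)\bigr)\,\eps^2r^n .
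\]
We choose $\theta$ with $C\theta\le1/4$, and then $\tau$ with $C\sqrt\tau\le\theta^{n+1}/4$.
\end{proof}

\begin{prop}[Small excess implies regularity]\label{epsreg}
There are $\eps_3,R_3,\alpha>0$ such that the following holds. Let $u$ be tame in $B_{2R}$, with $R\ge R_3$ and $X_e(B_R)\le\eps_3R^n$. Then all points of $K\cap B_{R/2}$ are regular, and every line parallel to $e$ meets this set at most once. Moreover, for $x,y\in K\cap B_{R/2}$,
\[
|\nu(x)-\nu(y)|\le C(|x-y|/R)^\alpha,\qquad|\overline u(y)-1|\le CR^{-\alpha}.
\]
\end{prop}

\begin{proof}
Let $y\in K\cap B_{R/2}$. We iterate Proposition \ref{decay} at $y$, starting from the radius $R/2$ and stopping when the radius falls below $R_2$. We may assume that $\theta R_2\ge2$. We obtain unit vectors $e_r(y)$, with $e_{R/2}(y)=e$, such that for $2\le s\le r\le R/2$
\begin{equation}\label{iterated}
X_{e_r(y)}(B_r(y))\le C\eps_3\frac rR\,r^n,\qquad|e_r(y)-e_s(y)|^2\le C\eps_3\frac rR .
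\end{equation}
Taking $r=2$, we see that Lemma \ref{unit} applies at $y$ in the direction $e_2(y)$. So $y$ is regular. On $K\cap B_{\rho_1}(y)$, the functions $\nu-e_2(y)$ and $\overline u-1$ are bounded in $C^{0,\alpha_0}$, and their $L^2$ norms are at most $CR^{-1/2}$. By interpolation, for some $\kappa\in(0,1/2]$,
\[
|\nu(y)-e_2(y)|+|\overline u(y)-1|\le CR^{-\kappa}.
\]
In particular $\nu(y)\cdot e>0$, if $\eps_3$ is small and $R_3$ is large. A line in the direction $e$ can therefore cross $K\cap B_{R/2}$ only from $\{u=0\}$ into $A$, and so it does so at most once.

Let $x,y\in K\cap B_{R/2}$ and $r=\max\{|x-y|,4\}$. We may assume that $r\le R/4$. The set $A\cap B_r(y)$ has volume at least $cr^n$ and lies in $B_{2r}(x)\cap B_{2r}(y)$. Hence \eqref{iterated} gives $|e_{2r}(x)-e_{2r}(y)|^2\le Cr/R$, and so $|\nu(x)-\nu(y)|\le C(r/R)^\kappa$. If $|x-y|<\rho_1$, we take the geometric mean of this bound and of the bound $C|x-y|^{\alpha_0}$ from Lemma \ref{unit}. The result follows with $\alpha=\min\{\kappa,\alpha_0\}/2$.
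\end{proof}

\begin{oss}\label{stable}
In the setting of Lemma \ref{blowdown}, let $y_j\in K_j$, and suppose that $y_j/r_j$ tends to a regular point of $\partial\{v>0\}$. By \eqref{excessconv}, there are $\rho>0$ and $e$ such that, for large $j$, Proposition \ref{epsreg} applies to $u_j$ with centre $y_j$ and $R=\rho r_j$. In particular, $y_j$ is regular.
\end{oss}

\begin{proof}[Proof of Theorem \ref{main1}]
By Remark \ref{scaling}, we may assume that $\beta=C_0=1$ and $x_0=0$. Let $\alpha$ be as in Proposition \ref{epsreg}. Suppose that for every $j$ the statement fails, with $C=j$ and $c=1/j$, for some $u_j$ in $B_{R_j}$. By \eqref{scale} and Proposition \ref{lipschitz}, $R_j\to\infty$ and $u_j$ is eventually tame in $B_{R_j/4}$. Let $v$ be given by Lemma \ref{blowdown} with $r_j=R_j/8$. The origin is a regular point of $\partial\{v>0\}$: this follows from Theorem \ref{onephase} if $n<n^*$, while under the flatness assumption $v=(x\cdot e)_+$. By Remark \ref{stable}, the conclusions of Proposition \ref{epsreg} hold with $R=\rho R_j/8$, for a fixed $\rho>0$. This is a contradiction for large $j$.
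\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $K=\emptyset$, then $u$ is a positive constant by Liouville's theorem, which contradicts \eqref{energy} for large $r$. So we may assume that $0\in K$. Letting $r\to\infty$ in Theorem \ref{main1}, we find that all points of $K$ are regular, that $\nu$ is constant, say $\nu=e_n$, and that $\overline u=1$ on $K$. Thus $K$ is a union of parallel hyperplanes with the same orientation, which forces $A=\{x_n>0\}$. By \eqref{outer}, $\partial_nu=u=1$ on $K$. Unique continuation gives $u=1+x_n$ in $A$.
\end{proof}

\begin{oss}
The function \eqref{planar} is indeed a local minimizer. Let $G(t)=t^2$ for $t\le1$ and $G(t)=2t-1$ for $t\ge1$. For every competitor $v$ in a ball $B$ we have $E(v;B)\ge D_nG(v)(B)$. The right-hand side depends only on the values of $v$ near $\partial B$, and equality holds for \eqref{planar}. See \cite{LM2} for calibrations of this functional.
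\end{oss}

\section{Existence of smooth minimizers}\label{existence}

It remains to prove Theorem \ref{main3}. Proposition \ref{limit} identifies the limit as $\beta\to\infty$, Proposition \ref{limitreg} shows that its free boundary is regular, and Proposition \ref{filling} excludes jumps near $\overline\Omega$.

We return to the original variables. We fix $n\ge3$, $\Omega$, $f$ and $C_0$, and allow constants to depend on them. Let $\F_\beta$ be the functional in \eqref{relaxed}, and let $u_\beta$ be a minimizer, with free boundary $K_\beta$. For $\beta\ge1$ we have $\F_1(u_\beta)\le\F_\beta(u_\beta)\le0$, and $u_\beta>0$ in $\Omega$. So \cite[Lemma 3.1]{ACNT}, applied with Robin coefficient $1$, bounds $\|u_\beta\|_{L^2}$ independently of $\beta$. Using also Remark \ref{scaling} and \eqref{bounds}, we get
\begin{equation}\label{apriori}
\|u_\beta\|_{L^2}+E_{\beta,C_0}(u_\beta;\R^n)\le C,\qquad u_\beta(x)\le C\beta^{n/2}\quad\text{if }\dist(x,\Omega)>2/\beta .
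\end{equation}
Hence there is $L$ such that, for $\beta\ge2$, condition \eqref{scale} and the hypothesis of Proposition \ref{lipschitz} (after scaling) hold in $B_r(x_0)$ whenever $x_0\in K_\beta$ and
\begin{equation}\label{layer}
2r=\dist(x_0,\Omega)>L\beta^{-1}\log\beta .
\end{equation}

On non-negative functions of $H^1(\R^n)$, every $\F_\beta$ reduces to
\[
\F_\infty(v)=\int_{\R^n}|\nabla v|^2-2\int_\Omega fv+C_0|\{v>0\}\setminus\Omega| .
\]

\begin{prop}\label{limit}
Every sequence $\beta\to\infty$ has a subsequence along which $u_\beta$ converges in $L^2_{\rm loc}$ to a minimizer $v$ of $\F_\infty$. The sets $K_\beta$ are eventually contained in a fixed ball, and their limit points outside $\overline\Omega$ belong to $\partial\{v>0\}$.
\end{prop}

\begin{proof}
By \eqref{apriori} and the compactness theorem in $\sbv^{1/2}$ (see \cite[Section 2]{ACNT}), a subsequence converges in $L^2_{\rm loc}$ to some $v$, and the Dirichlet and jump integrals are lower semicontinuous. The jump integral of $u_\beta$ is $O(1/\beta)$, so $v\in H^1(\R^n)$. For every non-negative $w\in H^1(\R^n)$,
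\[
\F_\infty(v)\le\liminf\F_\beta(u_\beta)\le\limsup\F_\beta(u_\beta)\le\F_\infty(w).
\]
Thus $v$ is a minimizer. Taking $w=v$ gives $|\{u_\beta>0\}|\to|\{v>0\}|$, so no volume escapes to infinity. If $y\in K_\beta$ is far from $\Omega$ and $\beta$ is large, then $|\{u_\beta>0\}\cap B_1(y)|\ge c$, by \eqref{layer} and the observation after \eqref{tame}. Hence the sets $K_\beta$ stay bounded. The last assertion follows from \eqref{layer}, Proposition \ref{lipschitz} and Lemma \ref{blowdown}.
\end{proof}

\begin{prop}\label{limitreg}
There is $C_*=C_*(\Omega,f)>0$ such that, if $C_0<C_*$, every minimizer $v$ of $\F_\infty$ is continuous, is positive on $\overline\Omega$, and has only regular free boundary points. If $n<n^*$ or $\Omega$ is convex, one can take $C_*=\min_{\partial\Omega}|\nabla u_0|^2$.
\end{prop}

\begin{proof}
Let $D\supset\overline\Omega$ be bounded and open, let $0\le g\le f\chi_\Omega$, and let $\psi\in H^1_0(D)$ solve $-\Delta\psi=g$. We claim that
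\begin{equation}\label{barrier}
\inf_{D\setminus\Omega}|\nabla\psi|^2>C_0\quad\Longrightarrow\quad v\ge\psi .
\end{equation}
Indeed, let $\zeta=(\psi-v)_+$. Since $\int\nabla\psi\cdot\nabla\zeta\le\int_\Omega f\zeta$, the inequality $\F_\infty(v)\le\F_\infty(v+\zeta)$ gives $\int|\nabla\zeta|^2\le C_0|\{v=0\}\cap(D\setminus\Omega)|$. But $\nabla\zeta=\nabla\psi$ almost everywhere on the last set. So this set is negligible and $\zeta=0$.

If $n<n^*$ or $\Omega$ is convex, we take $D=\Omega_t$ and $g=f\chi_\Omega$. As $t\to0$, the sets $\Omega_t$ are uniformly $C^{1,1}$, so the functions $\psi$ are uniformly $C^{1,1-n/p}$ and converge to $u_0$. Thus \eqref{barrier} applies for small $t$, provided that $C_0<\min_{\partial\Omega}|\nabla u_0|^2$. This minimum is positive by Hopf's lemma.

In the general case, we take a ball $D\supset\overline\Omega$ centred at a point $x_0\in\Omega$, and $g=f\chi_{B_\rho(x_0)}$. As $\rho\to0$, the function $\psi/\int g$ tends in $C^1(\overline D\setminus\Omega)$ to the Green function of $D$ with pole $x_0$. We fix $\rho$ so small that $C_*:=\inf_{D\setminus\Omega}|\nabla\psi|^2>0$.

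In both cases $v$ is bounded away from zero near $\overline\Omega$, and $v/\sqrt{C_0}$ is a one-phase minimizer outside $\overline\Omega$. So $v$ is continuous, and $-\Delta v=f\chi_\Omega$ in $\{v>0\}$. If $n<n^*$, we conclude by Theorem \ref{onephase}. In the other cases $\partial\{v>0\}$ lies outside the convex hull of $\overline\Omega$, and we use a classical reflection argument.

Let $\Pi\supset\overline\Omega$ be a half-space and $\sigma$ the reflection in $\partial\Pi$. Set $v^*=\max\{v,v\circ\sigma\}$ in $\Pi$, and $v^*=\min\{v,v\circ\sigma\}$ elsewhere. This operation preserves the Dirichlet integral and the volume of the positivity set. Hence $v^*$ is a minimizer, and $v^*=v$ in $\Omega$. Let $W$ be the union of the components of $\{v>0\}\cap\{v^*>0\}$ that meet $\Omega$. By unique continuation $v=v^*$ in $W$, so both functions vanish on $\partial W$. Every component of the positivity set of a minimizer meets $\Omega$, since otherwise it could be removed. Therefore $v=v^*$ everywhere.

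As $\Pi$ is arbitrary, near every point outside the convex hull of $\overline\Omega$ the function $v$ is monotone in an open cone of directions. So $\partial\{v>0\}$ is locally a Lipschitz graph, and Theorem \ref{onephase} applies.
\end{proof}

\begin{prop}\label{filling}
Let $C_0<C_*$, and let $u_\beta\to v$ be as in Proposition \ref{limit}. Let $N$ be a smooth open set with $\overline\Omega\subset N\Subset\{v>0\}$. For large $\beta$, the function $u_\beta$ is continuous and positive in $N$.
\end{prop}

\begin{proof}
Write $u=u_\beta$. By Proposition \ref{limit}, $u$ is eventually harmonic in a fixed neighbourhood of $\partial N$, where it converges smoothly to $v$. Let $w$ solve $-\Delta w=f\chi_\Omega$ in $N$, with $w=u$ on $\partial N$. Then $w\to v$ in $C^1(\overline N)$. In particular, $w\ge4s$ for large $\beta$, where $5s=\min_{\overline N}v$. Set
\[
\mathcal D=\int_N|\nabla u-\nabla w|^2,\qquad\mathcal J=\int_{J_u\cap N}(\overline u^2+\underline u^2)\,d\Hn,\qquad m=|\{u\le s\}\cap N| ,
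\]
and note that $m\to0$. Replacing $u$ by $w$ in $N$, we get by minimality
\[
\mathcal D+\beta\mathcal J+2\mathcal R\le C_0m,\qquad\text{where}\quad\mathcal R=\int_N\nabla w\cdot(\nabla u-\nabla w)-\int_\Omega f(u-w).
\]

Let $\hat u=\max\{u,s\}$. The function $\hat u-w$ is bounded, has bounded variation and vanishes on $\partial N$, and $\nabla w$ is continuous. So the equation for $w$ gives
\[
\int_N\nabla w\cdot dD(\hat u-w)=\int_\Omega f(\hat u-w)\ge\int_\Omega f(u-w).
\]
The jump part of $D\hat u$ has mass at most $\mathcal J/s$ in $N$. Hence
\[
-\mathcal R\le C\mathcal J+C\int_{\{u\le s\}\cap N}|\nabla u|\le C\bigl(\mathcal J+\sqrt{m\mathcal D}+m\bigr).
\]
For large $\beta$, it follows that $\mathcal D+\mathcal J\le Cm$.

The function $z=(w-\hat u)_+\chi_N$ is bounded by $C$, jumps only where $\overline u>s$, and satisfies $\int|\nabla z|^2\le\mathcal D+Cm$. The Sobolev inequality for $z^2$ gives, with $q=2n/(n-1)$,
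\[
\|z\|_{L^q}^2\le C\|z\|_{L^2}\|\nabla z\|_{L^2}+C\mathcal J\le C\sqrt m\,\|z\|_{L^q}+Cm .
\]
Since $z\ge3s$ on $\{u\le s\}\cap N$, we obtain $m^{(n-1)/n}\le Cm$. As $m\to0$, eventually $m=0$. Then $\mathcal D=\mathcal J=0$, and $u=w$ in $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Part (i) follows from Theorem \ref{main1} and \eqref{layer}.

Let $C_*$ be as in Proposition \ref{limitreg}, and suppose that (ii) fails along a sequence $\beta\to\infty$. Pass to the subsequence of Proposition \ref{limit}. By Proposition \ref{filling}, the sets $K_\beta$ eventually lie in a fixed compact subset of $\R^n\setminus\overline\Omega$, and $u_\beta>0$ near $\overline\Omega$. Every limit point of the sets $K_\beta$ is a regular point of $\partial\{v>0\}$. By Remark \ref{stable}, all points of $K_\beta$ are therefore regular for large $\beta$.

Thus $A=\{u_\beta>0\}\setminus K_\beta$ contains $\overline\Omega$ and has smooth compact boundary. It has finite volume, so it is bounded. Moreover, $\F(A,u_\beta)$ equals the infimum in \eqref{relaxed}, so $(A,u_\beta)$ solves \eqref{classical}. This is a contradiction.
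\end{proof}

\begin{oss}
In the model of \cite{BL,CK}, where $u=1$ is prescribed in $\Omega$, Theorem \ref{main1} applies with $M=1$. Hence, for $n<n^*$ and for all $\Omega$, $\beta$ and $C_0$, every free boundary point at distance greater than $C(n)\,\beta^{-1}\log(2+\beta/\sqrt{C_0})$ from $\Omega$ is regular.
\end{oss}

\end{document}
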